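# Toric generalized Kähler structures are shears of toric Kähler structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Wang proved that anti-diagonal toric generalized Kähler structures of symplectic type correspond to pairs $(J_0,C)$, where $J_0$ is a toric Kähler structure and $C$ is any real skew matrix. He also proved that the associated generalized complex structure is a B-transform of a $J_0$-holomorphic Poisson structure. We give a short proof based on one formula, $T^{0,1}_{J_\pm}=S_{\pm C}\,T^{0,1}_{J_0}$, where $S_C$ is a unipotent automorphism of the complexified tangent bundle. Since $S_C$ is smooth and invertible on the whole manifold, nothing has to be extended across the boundary of the moment polytope.

## 1. The theorem

Let $(M^{2n},\Omega)$ be a compact connected symplectic manifold with an effective Hamiltonian action of the $n$-torus $\mathbb T$. Its generators $X_j$ and moment map $\mu=(\mu_j)$ satisfy
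$$\iota_{X_j}\Omega=-d\mu_j,\qquad d\mu_j(X_k)=0 .$$
By the principal orbit theorem, the set $\mathring M$ where the action is free is open, dense and connected. On it, $\mathcal D:=\operatorname{span}(X_j)=\ker d\mu$ is a Lagrangian distribution.

Two-forms and bivectors act as bundle maps by contraction in the first slot. The B-transform by a two-form $B$ is $e^B(v+\xi)=v+\xi+Bv$. We write $d\mu$ for the column $(d\mu_j)$, and "invariant" means $\mathbb T$-invariant.

An almost complex structure $J_+$ is *tamed* if $\Omega(X,J_+X)>0$ for $X\ne0$. Its *adjoint* is $J_-=-\Omega^{-1}J_+^*\Omega$. As in [B, W1], we use the standard description from [EFG]: a *toric generalized Kähler (GK) structure of symplectic type* is an invariant tamed $J_+$ such that $J_+$ and $J_-$ are both integrable. It is *toric Kähler* if $J_+=J_-$, and *anti-diagonal* if $J_+\mathcal D=J_-\mathcal D$.

Put $g=-\frac12\Omega(J_++J_-)$ and $b=-\frac12\Omega(J_+-J_-)$. The two generalized complex structures are $\mathbb J_2=e^{-b}\mathbb J_\Omega e^{b}$, where $\mathbb J_\Omega$ is the one defined by $\Omega$, and the structure $\mathbb J_1$ given by Gualtieri's formula [Gua]:
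$$\mathbb J_1(v\pm gv)=-(J_\pm v\pm gJ_\pm v).$$
A holomorphic Poisson structure $\beta$ on $(M,J_0)$ defines a generalized complex structure $\mathbb J_\beta$ with $i$-eigenbundle
$$L_\beta=T^{0,1}\oplus(1+\beta)\Lambda^{1,0}.$$

A toric Kähler structure $J_0$ has angle coordinates $\theta$ and a symplectic potential $\tau(\mu)$ on $\mathring M$ [Gui, Ab]. They satisfy $\Omega=\sum d\mu_j\wedge d\theta_j$ and $J_0^*d\theta=G\,d\mu$, where $G=\operatorname{Hess}\tau$. For a real skew matrix $C$, Boulanger's structure with data $(\tau,C)$ is defined on $\mathring M$ by
$$J_\pm^*\,d\theta=(G\mp C)\,d\mu. \tag{1}$$
Finally, put
$$\gamma_C=\tfrac12\sum_{j,k} C_{jk}\,d\mu_j\wedge d\mu_k,\qquad \beta=\tfrac12\sum_{j,k} C_{jk}\,X_j^{1,0}\wedge X_k^{1,0},$$
with types taken with respect to $J_0$.

**Theorem 1** (Wang [W1, Theorems 4.5, 4.9, 4.11]).

(a) *For every toric Kähler structure $J_0$ on $M$ and every real skew matrix $C$, formula (1) defines an anti-diagonal toric GK structure of symplectic type on all of $M$.*

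(b) *Every anti-diagonal toric GK structure of symplectic type on $M$ arises in this way from exactly one pair $(J_0,C)$. In particular, its potential $\tau$ is that of a toric Kähler structure on all of $M$.*

(c) *The bivector $\beta$ is a $J_0$-holomorphic Poisson structure, and $\mathbb J_1=e^{\gamma_C-b}\,\mathbb J_\beta\,e^{b-\gamma_C}$ on $M$.*

## 2. Earlier proofs, and what is new

Boulanger [B] found the normal form (1) on $\mathring M$. He proved (a) for small $C$, and (b) in real dimension four.

Wang [W1] proved the full theorem through a compactification criterion, which requires four matrix-valued functions to extend smoothly to the closed polytope. For (a) he verifies it with the bound $\det(I+G^{-1}C)\ge1$. For (b) he shows that $G^{-1}$ extends, using the generalized complexification of the torus action. Part (c) is a three-step block matrix computation. He removed the anti-diagonal hypothesis in [W2]; see also [ASU].

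The shortest other arguments I know are the following two.

- Apostolov, Barbaro, Streets and Ustinovskiy [ABSU, §§2–3] start from the normal form. By matrix identities they derive two formulas comparing the GK and Kähler metrics, one of which involves $(I+G^{-1}C)^{-1}$. They prove the extension statements on non-compact Delzant manifolds.
- Goto [Go, §12] deforms a Kähler structure with torus symmetry by the action of the real bivector $\frac12\sum C_{jk}X_j\wedge X_k$, in the language of pure spinors. This is in substance the existence half of the theorem. It starts from a Kähler structure, so it does not address (b).

**What is new** is the proof. We show directly that the $(0,1)$-bundles of $J_+$ and $J_-$ differ by a global shear, and we define $J_0$ by shearing halfway. Parts (a) and (b) become one argument read in opposite directions, and (c) reduces to one identity.

The proof needs no compactification criterion, boundary conditions, determinant bound, inverse Hessian, spinors or complexified action. It assumes neither Boulanger's normal form nor any result of [W1]. It also works without compactness, and a few more lines remove the anti-diagonal hypothesis (Section 4).

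**Borrowed ideas.** The Hermitian form $h$ below appears in [B, §2], following Gauduchon. The index argument for the constancy of $C$ is Boulanger's. For real $C$, the shear is Goto's transform, corrected by $e^{\gamma_C}$ and restricted to an eigenbundle of $\mathbb J_\Omega$. In physics that transform is known as the TsT transformation [LM]. A real form of the shear relation, valid on the distribution $J_0\mathcal D$ over $\mathring M$, is noted in [ABSU, §2.2].

## 3. The proof

### Tamed structures as subbundles

On $T_{\mathbb C}M$ put $h(v)=\frac i2\Omega(v,\bar v)$, so that $h(X+iY)=\Omega(X,Y)$. Call a smooth complex subbundle $E$ of rank $n$ *positive* if $h>0$ on its nonzero vectors. Since $h(\bar v)=-h(v)$, a positive subbundle satisfies $E\cap\bar E=0$. Hence
$$J\longmapsto E_J:=T^{0,1}_J=\{X+iJX\}$$
is a bijection from tamed almost complex structures to positive subbundles.

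Write $E_\pm$ and $E_0$ for the bundles of $J_\pm$ and $J_0$, and $E^\Omega$ for the $\Omega$-orthogonal of $E$. The identity $\Omega(J_-v,w)=-\Omega(v,J_+w)$ shows that the adjoint of a tamed structure is tamed, and that
$$E_-=E_+^\Omega .$$

### The shear

For a constant complex skew matrix $C$, define an invariant endomorphism of $T_{\mathbb C}M$ over all of $M$ by
$$S_Cv=v+i\sum_{j,k}C_{jk}\,d\mu_j(v)\,X_k .$$
From $d\mu_j(X_k)=0$ and $\iota_{X_k}\Omega=-d\mu_k$ we get
$$S_CS_{C'}=S_{C+C'},\qquad \Omega(S_Cv,S_{C'}w)=\Omega(v,w)-i\gamma_{C+C'}(v,w). \tag{2}$$
So $S_C$ is invertible, with inverse $S_{-C}$. Take $C'=-C$ in (2), and note that $\overline{S_Cv}=S_{-C}\bar v$ when $C$ is real. This gives
$$(S_CE)^\Omega=S_{-C}E^\Omega,\qquad\text{and}\qquad h\circ S_C=h\ \text{ for real } C. \tag{3}$$

### Connection forms

Suppose that a subbundle $E$ is complementary to $\mathcal D_{\mathbb C}$ over $\mathring M$. This holds whenever $E$ is positive, because $h$ vanishes on $\mathcal D_{\mathbb C}$. The *connection form* of $E$ is the unique column $\alpha=(\alpha_j)$ of complex one-forms on $\mathring M$ with
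$$\ker\alpha=E,\qquad \alpha_j(X_k)=\delta_{jk}.$$
Since $S_C$ fixes each $X_k$, the connection form of $S_CE$ is
$$\alpha\circ S_{-C}=\alpha+iC\,d\mu. \tag{4}$$
If $E=E_J$, then $\alpha\circ J=i\alpha$, and therefore
$$J^*\operatorname{Re}\alpha=-\operatorname{Im}\alpha,\qquad \ker\operatorname{Re}\alpha=J\mathcal D. \tag{5}$$

**Lemma 2.** *An invariant tamed almost complex structure $J$ on $M$ is integrable if and only if its connection form is closed. In that case $S_CE_J$ defines an invariant tamed complex structure on $M$ whenever it is positive, and in particular for every real $C$.*

*Proof.* The form $\alpha$ is invariant and $\alpha(X_k)$ is constant, so $\iota_{X_k}d\alpha=0$ by Cartan's formula. For sections $v,w$ of $E_J$ we have $d\alpha(v,w)=-\alpha([v,w])$. Thus $d\alpha=0$ exactly when $E_J$ is involutive over $\mathring M$. By density, this is equivalent to the vanishing of the Nijenhuis tensor on $M$. The second assertion follows from (4) and (3), because $C\,d\mu$ is closed. ∎

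**Lemma 3.** *For every toric GK structure of symplectic type there is a constant complex skew matrix $C$ with $E_+=S_{2C}E_-$ on $M$. The matrix $C$ is real if and only if the structure is anti-diagonal.*

*Proof.* The connection forms $\alpha^\pm$ of $E_\pm$ agree on $\mathcal D=\ker d\mu$. So
$$\alpha^+-\alpha^-=2iC\,d\mu$$
for an invariant smooth matrix-valued function $C$ on $\mathring M$.

For $v\in T\mathring M$, the vectors $v_\pm=v-\sum_j\alpha^\pm_j(v)X_j$ lie in $E_\pm$. Since $E_-=E_+^\Omega$,
$$0=\Omega(v_+,v_-)=\sum_j(\alpha_j^+-\alpha_j^-)(v)\,d\mu_j(v)=2i\sum_{j,k}C_{jk}\,d\mu_j(v)\,d\mu_k(v).$$
As $d\mu(v)$ ranges over all of $\mathbb R^n$, the matrix $C$ is skew.

By invariance we can write $dC_{jk}=\sum_lC_{jkl}\,d\mu_l$. The form $C\,d\mu$ is closed by Lemma 2, so $C_{jkl}$ is symmetric in $k,l$. It is also skew in $j,k$, so
$$C_{jkl}=-C_{kjl}=-C_{klj}=C_{lkj}=C_{ljk}=-C_{jlk}=-C_{jkl}.$$
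Hence $C$ is constant on the connected set $\mathring M$.

By (4), the smooth subbundles $E_+$ and $S_{2C}E_-$ agree over $\mathring M$, and therefore over $M$. By (5), $J_+\mathcal D=J_-\mathcal D$ is equivalent to $\operatorname{Re}\alpha^+=\operatorname{Re}\alpha^-$, that is, to $\operatorname{Im}C=0$. ∎

### Proof of Theorem 1

**(a)** Given $(J_0,C)$, set
$$E_\pm=S_{\pm C}E_0 . \tag{6}$$
By Lemma 2 these bundles define invariant tamed complex structures $J_\pm$ on $M$. By (3), $E_+^\Omega=S_{-C}E_0=E_-$, so $J_-$ is the adjoint of $J_+$.

The connection form of $E_0$ is $d\theta-iG\,d\mu$. By (4), that of $E_\pm$ is $d\theta-i(G\mp C)\,d\mu$. Now (5) gives both (1) and $J_+\mathcal D=\ker d\theta=J_-\mathcal D$.

**(b)** Given $J_+$, take the real matrix $C$ of Lemma 3 and set
$$E_0=S_{-C}E_+=S_CE_- .$$
By Lemma 2 this defines an invariant tamed complex structure $J_0$ on $M$. By (3), $E_0^\Omega=S_CE_-=E_0$. So $J_0$ is toric Kähler, and (6) holds.

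For uniqueness, (6) and (4) force $\alpha^+-\alpha^-=2iC\,d\mu$. This determines $C$, and then $E_0=S_{-C}E_+$.

**(c)** The $X_j^{1,0}$ are commuting holomorphic vector fields, so $\beta$ is holomorphic and Poisson.

The $i$-eigenbundle $L_1$ of $\mathbb J_1$ is spanned by the elements $w\pm gw$ with $w\in E_\pm$. Since $b\pm g=\mp\Omega J_\pm$, we have $e^b(w\pm gw)=w\pm i\Omega w$ for such $w$.

Put $c\,\xi=\sum_{j,k} C_{jk}\,\xi(X_j)X_k$. Then $S_{\pm C}=1\pm ic\,\Omega$ and $\gamma_C\,c=0$, and (2) gives $\Omega S_{\pm C}=\Omega\mp i\gamma_C$. Writing $w=S_{\pm C}v$ with $v\in E_0$, we obtain
$$w\pm i\Omega w=v+\gamma_Cv\pm i(1+c)\Omega v=e^{\gamma_C}\big(v\pm i(1+c)\Omega v\big).$$
Taking sums and differences over the two signs,
$$e^{b-\gamma_C}L_1=E_0\oplus(1+c)\,\Omega E_0 .$$
Because $E_0$ is Lagrangian, $\Omega E_0$ is its annihilator $\Lambda^{1,0}$. For $\xi\in\Lambda^{1,0}$, the vector $\beta\xi$ is the $(1,0)$-part of $c\,\xi$, so $c\,\xi-\beta\xi\in E_0$. The right-hand side is therefore $L_\beta$. Since $b-\gamma_C$ is real, this proves (c). ∎

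## 4. Complements

### Non-compact manifolds

Section 3 never uses compactness. The correspondence (6) and part (c) therefore hold on every connected toric symplectic manifold, with $\theta$ and $\tau$ in (1) understood locally. The moment map need not be proper.

### The accompanying statements of [W1]

*Anti-diagonal is equivalent to strong Hamiltonian* [W1, Theorem 4.3]. The action is called strong Hamiltonian if $\beta_1(d\mu_j,d\mu_k)=0$ for all $j,k$, where $\beta_1=-\frac12(J_+-J_-)g^{-1}$. It suffices to test this on $\mathring M$. There, put
$$H=g^{-1}\operatorname{span}(d\mu_j)=(J_++J_-)^{-1}\mathcal D .$$
The condition says that $(J_+-J_-)H\subset\mathcal D$. Since $(J_++J_-)H=\mathcal D$, it is equivalent to $J_\pm H=\mathcal D$, that is, to $J_+\mathcal D=J_-\mathcal D=H$. The last equality is automatic: if $J_+\mathcal D=J_-\mathcal D$, then $J_++J_-$ maps this rank $n$ bundle into $\mathcal D$, so the bundle equals $H$.

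*The generalized complexified action covers the $J_0$-complexified action* [W1, Corollary 4.10]. Its imaginary generators are $-\mathbb J_1e^{-b}X_j$. We have $\gamma_CX_j=0$ and $\mathbb J_\beta X_j=-J_0X_j$. So by (c) these generators equal $e^{\gamma_C-b}J_0X_j$, whose vector part is $J_0X_j$.

*Moduli* [W1, Theorem 4.12]. An equivariant symplectomorphism preserves $X_j$ and $d\mu_j$, so it commutes with every $S_C$. By (6) it acts on $J_0$ and fixes $C$. The moduli space of anti-diagonal structures is therefore the product of the toric Kähler moduli space with the space of real skew matrices.

### Removing the anti-diagonal hypothesis

Allowing $C$ to be complex gives the classification of [W2], with its positivity condition in intrinsic form.

**Theorem 4.** *Formula (6) is a bijection onto the set of all toric GK structures of symplectic type. Its domain is the set of pairs $(J_0,C)$ in which $J_0$ is toric Kähler, $C$ is a complex skew matrix, and both forms $\Omega\pm2\gamma_{\operatorname{Im}C}$ tame $J_0$. Moreover $L_1=e^{\gamma_C-b}L_\beta$, where $\gamma_C$ is now complex.*

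*Proof.* Since $\overline{S_Cv}=S_{-\bar C}\bar v$, identity (2) gives, for $v=X+iY$,
$$h(S_{\pm C}v)=(\Omega\pm2\gamma_{\operatorname{Im}C})(X,Y).$$
So the taming hypothesis says exactly that both bundles $S_{\pm C}E_0$ are positive. By Lemma 2 and (3) they then define a toric GK structure.

Conversely, take $C$ from Lemma 3 and set $E_0=S_{-C}E_+=S_CE_-$. The displayed formula shows that
$$2h(v)=h(S_Cv)+h(S_{-C}v).$$
Hence $E_0$ is positive because $E_+$ and $E_-$ are. The rest of the proof of (b), and the computation of $L_1$ in (c), are unchanged. ∎

## References

[Ab] M. Abreu, *Kähler geometry of toric manifolds in symplectic coordinates*, in Symplectic and Contact Topology: Interactions and Perspectives, Fields Inst. Commun. 35, AMS, 2003.

[ABSU] V. Apostolov, G. Barbaro, J. Streets, Y. Ustinovskiy, *Toric geometry of generalized Kähler–Ricci solitons*, arXiv:2509.01639.

[ASU] V. Apostolov, J. Streets, Y. Ustinovskiy, *Generalized Kähler–Ricci flow on toric Fano varieties*, arXiv:2104.03268.

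[B] L. Boulanger, *Toric generalized Kähler structures*, arXiv:1509.06785.

[EFG] N. Enrietti, A. Fino, G. Grantcharov, *Tamed symplectic forms and generalized geometry*, J. Geom. Phys. 71 (2013), 103–116.

[Go] R. Goto, *Scalar curvature as moment map in generalized Kähler geometry*, arXiv:1612.08190.

[Gua] M. Gualtieri, *Generalized Kähler geometry*, Comm. Math. Phys. 331 (2014), 297–331.

[Gui] V. Guillemin, *Kaehler structures on toric varieties*, J. Differential Geom. 40 (1994), 285–309.

[LM] O. Lunin, J. Maldacena, *Deforming field theories with $U(1)\times U(1)$ global symmetry and their gravity duals*, JHEP 05 (2005), 033.

[W1] Y. Wang, *Toric generalized Kähler structures. I*, arXiv:1810.08265.

[W2] Y. Wang, *Toric generalized Kähler structures. II*, arXiv:1811.06848.
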